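\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Near}{\mathsf{Near}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{All-Pairs Nearest Mincuts in Optimal Space\\
without the Connectivity Carcass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two vertices $u,v$ of an undirected weighted graph, the \emph{nearest
$(u,v)$-mincut} is the smallest side containing $u$ of a minimum cut between
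$u$ and $v$. Bhanja, Kenneth-Mordoch, and Petruschka recently proved that the
nearest mincuts of all pairs in an $n$-vertex graph fit in $O(n)$ space, with
each one reportable in $O(n)$ time. Their proof and its subsequent
generalization both rest on the connectivity carcass of Dinitz and Vainshtein.

We give a short elementary proof of the same theorem. We show that if three
nearest mincuts contain a common vertex and miss a common vertex, then two of
them are nested. Consequently, once every cut is represented by its side that
avoids a fixed root, each node of the resulting Hasse diagram has at most four
parents. This diagram and an arbitrary Gomory-Hu tree form the whole data
structure. The applications to nearest mincut trees and to sensitivity oracles
for edge insertions follow with the same bounds.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with $n$ vertices, $m$ edges, and positive
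edge weights. For distinct $u,v\in V$, a \emph{$(u,v)$-cut} is a vertex set that
contains $u$ but not $v$. It is a \emph{$(u,v)$-mincut} if the total weight of
the edges leaving it is as small as possible. One pair can have exponentially
many mincuts, but they are closed under intersection, which singles out one of
them.

\begin{definition}
The \emph{nearest $(u,v)$-mincut} $\Near(u,v)$ is the $(u,v)$-mincut that is
contained in every $(u,v)$-mincut. We write $\cN=\{\Near(u,v): u\ne v\}$.
\end{definition}

A Gomory-Hu tree~\cite{GH61} stores some mincut for every pair in $O(n)$ space,
though not necessarily the nearest one. Hamann, Hartmann, and
Wagner~\cite{HHW13}, who call nearest mincuts \emph{maximal source communities},
proved that $|\cN|\le 2(n-1)$. They keep $n-1$ of these cuts in a tree and the
others in a matrix of size $O(n^2)$. For a fixed source $s$, linear space was
known to suffice. The cuts $\Near(v,s)$ are laminar and form the \emph{nearest
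mincut tree} of $s$. The complements of the cuts $\Near(s,v)$ are stored by the
\emph{farthest mincut DAG} of Baswana, Gupta, and Knollmann~\cite{BGK22}, in
which every node has at most two parents.

\paragraph{A short proof of the optimal space bound.}
The all-pairs problem was settled by Bhanja, Kenneth-Mordoch, and Petruschka.

\begin{theorem}[{\cite[Theorem 1.2]{BKP26}}]\label{thm:main}
Every undirected weighted graph on $n$ vertices has a data structure of $O(n)$
space that, given any two distinct vertices $u,v$, reports $\Near(u,v)$ in
worst-case $O(n)$ time.
\end{theorem}

Their structure is a hierarchy of connectivity classes, each carrying a skeleton
from the connectivity carcass~\cite{DV94}. It is augmented with selected vertex
projections and with witnesses called chain maximizers. A query rebuilds the cut
level by level, through a case analysis of the projections. The only other proof
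we know is by Bhanja, Parter, and Petruschka~\cite{BPP26b}, who extend this
machinery to prove a stronger theorem.

We prove Theorem~\ref{thm:main} from the existence of a Gomory-Hu tree and three
textbook cut inequalities. The hierarchy, skeletons, projections, and chain
maximizers are all replaced by the following statement.

\begin{theorem}[Nesting]\label{thm:nesting}
Let $G$ be connected and let $p,q\in V$. Among any three nearest mincuts that
contain $p$ and do not contain $q$, two are nested.
\end{theorem}

The three cuts may belong to three unrelated vertex pairs. This is what allows
one containment DAG, in the style of~\cite{BGK22}, to serve all pairs at once.
Table~\ref{tab:comparison} compares the representations.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Work} & \textbf{Cuts stored} & \textbf{Space} & \textbf{Structure}\\
\midrule
\cite{GH61} & All pairs, arbitrary & $O(n)$ & Tree\\
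\cite{HHW13} & All pairs, nearest & $O(n^2)$ & Tree and matrix\\
\cite{BGK22} & Single source, nearest and farthest & $O(n)$ & Tree and DAG\\
\cite{BKP26,BPP26b} & All pairs, nearest & $O(n)$ & Carcass hierarchy\\
\midrule
\textbf{This paper} & All pairs, nearest & $O(n)$ & Tree and DAG\\
\bottomrule
\end{tabular}
\caption{Representations of mincuts. Each reports a cut in $O(n)$ time. The
structure of~\cite{BPP26b} also encodes further mincuts.}
\label{tab:comparison}
\end{table}

\paragraph{Nearest mincut trees and sensitivity oracles.}
The remaining upper bounds of~\cite{BKP26} come from traversing the same tree
and DAG.

\begin{theorem}[{\cite[Theorems 1.3--1.5]{BKP26}}]\label{thm:applications}
Every connected undirected weighted graph on $n$ vertices has a data structure
of $O(n)$ space supporting the following queries.
\begin{enumerate}[label=(\alph*)]
\item Given a vertex $s$, report the nearest mincut tree of $s$ in $O(n)$ time.
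\item Given a new edge of any positive weight, decide whether inserting it
increases the $(u,v)$-mincut value, in $O(n)$ time for one pair $u,v$ and in
$O(n^2)$ total time for all pairs.
\end{enumerate}
\end{theorem}

\paragraph{Ideas taken from earlier work.}
The plan of storing cuts in a containment DAG, and bounding the number of
parents by an argument about three cuts, is due to~\cite{BGK22} in the
single-source case; see also the account in~\cite{BPP26a}. The count in
Lemma~\ref{lem:count} is due to~\cite{HHW13}, and the reduction from all pairs
to the edges of a Gomory-Hu tree goes back to Gusfield and Naor~\cite{GN93}.
Lemma~\ref{lem:overlap}, on two overlapping cuts, is related to the intersection
lemma of~\cite{HHW13} and can be extracted from the case analysis
behind~\cite[Lemma 3.6]{BKP26}. In~\cite[Theorem 4.1]{BKP26} that analysis is
combined with the four component lemma, applied to two nearest mincuts and one
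Steiner mincut supplied by the carcass. Our contribution is to apply the four
component lemma to three arbitrary nearest mincuts, which gives
Theorem~\ref{thm:nesting}, and to observe that this makes the carcass
unnecessary. All the lemmas we use are proved below.

\section{Preliminaries}\label{sec:prelim}

Space is measured in words of $O(\log n)$ bits. We assume that $G$ is connected
and $n\ge2$. This loses nothing in Theorem~\ref{thm:main}, since components can
be stored separately. If $u,v$ lie in one component, then $\Near(u,v)$ is their
nearest mincut in that component. Otherwise it is the component of $u$.

For $X\subseteq V$, let $\overline X=V\setminus X$, and let the \emph{capacity}
$c(X)=c(\overline X)$ be the total weight of the edges leaving $X$. A set
\emph{separates} two vertices if it contains exactly one of them. The capacity
of a $(u,v)$-mincut is denoted by $\lambda_{u,v}$. Two sets are \emph{nested} if
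one contains the other, and they \emph{overlap} if they intersect and are not
nested. By definition, $A=\Near(u,v)$ has two properties:
\begin{enumerate}[label=(N\arabic*),leftmargin=3.5em]
\item If $X$ separates $u$ and $v$, then $c(X)\ge c(A)$.
\item If $u\in X\subsetneq A$, then $c(X)>c(A)$.
\end{enumerate}
We use the standard inequalities
\begin{align*}
c(A)+c(B)&\ge c(A\cap B)+c(A\cup B) &&\text{(submodularity)},\\
c(A)+c(B)&\ge c(A\setminus B)+c(B\setminus A) &&\text{(posimodularity)},
\end{align*}
and a three-set inequality, which is usually stated for the complements of our
sets.

\begin{lemma}[Four component lemma, {\cite[Problem 6.48(iii)]{Lov79}}]
\label{lem:four}
Let $A_1,A_2,A_3\subseteq V$. Put $R_0=\overline{A_1\cup A_2\cup A_3}$, and put
$R_i=(A_j\cap A_k)\setminus A_i$ for $\{i,j,k\}=\{1,2,3\}$. Then
\[
c(A_1)+c(A_2)+c(A_3)\ge c(R_0)+c(R_1)+c(R_2)+c(R_3).
\]
\end{lemma}
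\begin{proof}
The sets $R_0,\dots,R_3$ are cells of the Venn diagram of $A_1,A_2,A_3$, so an
edge is counted at most twice on the right. If it is counted once, it leaves a
cell, so some $A_i$ separates its ends. If it is counted twice, it joins two of
the four cells, and any two of these differ in exactly two of the sets $A_i$.
\end{proof}

\begin{theorem}[Gomory and Hu~\cite{GH61}]\label{thm:gh}
There is a tree $T$ on $V$ such that, for every two vertices $a,b$ adjacent in
$T$, the component of $T-ab$ containing $a$ is an $(a,b)$-mincut of $G$.
\end{theorem}

We fix any such tree $T$ and give each of its edges $ab$ the weight
$\lambda_{a,b}$.

\section{Technical Overview}

A family of sets, together with the singletons, can be stored as its Hasse
diagram under inclusion. A member is then recovered by collecting the singletons
below it. Since there are only $O(n)$ nearest mincuts, the one thing to control
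is the number of arcs.

The parents of a node are pairwise non-nested and contain a common vertex. If
every cut is stored by its side that avoids a fixed root, the parents also miss
a common vertex. Theorem~\ref{thm:nesting} then allows at most two parents that
are nearest mincuts, and at most two that are complements of nearest mincuts.
Hence there are $O(n)$ arcs.

\paragraph{Organization.}
Section~\ref{sec:nesting} proves Theorem~\ref{thm:nesting}.
Sections~\ref{sec:structure} and~\ref{sec:query} give the structure and its
query, which completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:applications} derives Theorem~\ref{thm:applications}.

\section{A Nesting Property of Nearest Mincuts}\label{sec:nesting}

We first show that when two nearest mincuts overlap, each contains the sink of
the other.

\begin{lemma}\label{lem:overlap}
If $A=\Near(a,a')$ and $B=\Near(b,b')$ overlap, then $a'\in B$.
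\end{lemma}
\begin{proof}
Suppose $a'\notin B$. The strict inclusions below hold because $A$ and $B$
overlap.
\begin{enumerate}
\item By (N1), $c(A\cup B)\ge c(A)$, so submodularity gives
$c(A\cap B)\le c(B)$. Since $A\cap B\subsetneq B$, (N2) forces $b\notin A$.
\item Thus $b\in B\setminus A\subsetneq B$, and $c(B\setminus A)>c(B)$ by (N2).
Posimodularity gives $c(A\setminus B)<c(A)$, so (N1) forces $a\in B$.
\item Thus $a\in A\cap B\subsetneq A$, and $c(A\cap B)>c(A)$ by (N2). With
step~1 this gives $c(A)<c(B)$, and with submodularity it gives
$c(A\cup B)<c(B)$.
\end{enumerate}
But $b$ and $b'$ are separated by $A$ if $b'\in A$, and by $A\cup B$ otherwise.
This contradicts (N1) for $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nesting}]
Suppose that the cuts $A_i=\Near(s_i,t_i)$, $i=1,2,3$, contain $p$, miss $q$,
and are pairwise non-nested. They overlap pairwise, so by
Lemma~\ref{lem:overlap} each $t_i$ lies in both cuts other than $A_i$. In the
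notation of Lemma~\ref{lem:four}, this says $t_i\in R_i$. Since $s_i\notin R_i$,
(N1) gives $c(R_i)\ge c(A_i)$ for $i=1,2,3$. Lemma~\ref{lem:four} now yields
$c(R_0)=0$. This is impossible in a connected graph, because $R_0$ contains $q$
but not $p$.
\end{proof}

\section{Data Structure: Nearest Mincut DAG}\label{sec:structure}

We begin by counting the cuts to be stored. For distinct $u,v$, walk from $u$ to
$v$ in $T$. Let $e(u,v)$ be the first edge of minimum weight on this path,
directed along the walk.

\begin{lemma}[cf.~\cite{GN93,HHW13}]\label{lem:count}
If $e(u,v)=(a,b)$, then $\Near(u,v)=\Near(a,b)$. In particular,
$|\cN|\le 2(n-1)$.
\end{lemma}
\begin{proof}
Let $\lambda=\lambda_{a,b}$. A set that separates two vertices of the path also
separates the ends of some path edge between them, so its capacity is at least
the weight of that edge. Hence $\lambda_{u,v}\ge\lambda$, and no set of capacity
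$\lambda$ separates $u$ and $a$.

The component $C$ of $T-ab$ containing $a$ has capacity $\lambda$, contains $u$,
and misses $b$ and $v$. So it is a mincut for both $(u,v)$ and $(a,b)$. It
follows that $\Near(u,v)$ and $\Near(a,b)$ are subsets of $C$ of capacity
$\lambda$. Both therefore miss $b$ and $v$, and both contain $u$ and $a$. Each
is then a mincut for both pairs, so each contains the other.
\end{proof}

\paragraph{The DAG.}
Fix a root $r\in V$. For $A\in\cN$, let $A^*$ be whichever of $A$ and
$\overline A$ misses $r$, and put
\[
\cF=\{A^*: A\in\cN\}\cup\{\{v\}: v\in V\setminus\{r\}\}.
\]
The \emph{parents} of $X\in\cF$ are the inclusion-minimal members of $\cF$ that
strictly contain $X$. The \emph{nearest mincut DAG} $\cD$ is the Hasse diagram
of $\cF$: it has one node for each member, and an arc to each node from each of
its parents. Thus $Y$ is reachable from $X$ if and only if $Y\subseteq X$.

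\paragraph{What is stored.}
We store the adjacency lists of $\cD$ and of $T$. Each singleton node of $\cD$
is labeled by its vertex; the other sets are not written out. Each edge of $T$
keeps the rank of its weight among the distinct weights in $T$. Each directed
edge $(a,b)$ of $T$ also keeps the \emph{handle} of $A=\Near(a,b)$, which
consists of a pointer to the node $A^*$ and a bit telling whether $r\in A$.

\begin{lemma}\label{lem:space}
Every node of $\cD$ has at most four parents, and the structure takes $O(n)$
space.
\end{lemma}
\begin{proof}
Let $X\in\cF$ and pick $p\in X$. The parents of $X$ are pairwise non-nested,
contain $p$, and miss $r$. None is a singleton, so each is a nearest mincut or
the complement of one. By Theorem~\ref{thm:nesting}, at most two are nearest
mincuts. The complements of the parents are pairwise non-nested, contain $r$,
and miss $p$. By the same theorem, at most two of these are nearest mincuts. So
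$X$ has at most four parents.

By Lemma~\ref{lem:count}, $\cD$ has at most $3(n-1)$ nodes, and hence at most
$12(n-1)$ arcs. The tree takes $O(1)$ words per edge.
\end{proof}

\section{Algorithm for Reporting a Nearest Mincut}\label{sec:query}

\begin{algorithm}[H]
\caption{Reporting $\Near(u,v)$}\label{alg:query}
\begin{algorithmic}[1]
\State Find the path from $u$ to $v$ in $T$, and read the handle stored at
$e(u,v)$.
\State Search $\cD$ from the node of the handle, and let $X$ be the union of the
singletons reached.
\State Return $\overline X$ if the bit of the handle says that the cut contains
$r$, and $X$ otherwise.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:space} gives the space bound. By Lemma~\ref{lem:count}, line~1 of
Algorithm~\ref{alg:query} finds the handle of $A=\Near(u,v)$. Line~2 computes
$X=A^*$, so line~3 returns $A$. The query searches $T$ once and $\cD$ once, and
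both have size $O(n)$.
\end{proof}

\section{Nearest Mincut Trees and Sensitivity Oracles}\label{sec:applications}

We now prove Theorem~\ref{thm:applications}. For this we also store $|X|$ at
each node $X$ of $\cD$. Note that for any vertex $s$, one traversal of $T$ from
$s$ finds $e(s,v)$ and $e(v,s)$ for all $v\ne s$, since each is obtained in
$O(1)$ time from its value at the predecessor of $v$. So the handles of all cuts
$\Near(s,v)$ and $\Near(v,s)$ can be listed in $O(n)$ time. Two cuts are equal
exactly when their handles are.

\paragraph{Reporting the tree of a source.}
Let $\cL=\{\Near(v,s):v\ne s\}\cup\{V\}$. No two members of $\cL$ overlap, by
Lemma~\ref{lem:overlap}. The nearest mincut tree of $s$ is the containment tree
of $\cL$, with $s$ mapped to the root $V$ and each other vertex $v$ mapped to
$\Near(v,s)$.

\begin{proof}[Proof of Theorem~\ref{thm:applications}(a)]
For $v\ne s$, the cut $A=\Near(v,s)$ is the smallest member of $\cL$ containing
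$v$. Indeed, if $v\in B=\Near(w,s)$, then $c(A\cup B)\ge c(B)$ by (N1). So
$c(A\cap B)\le c(A)$ by submodularity, and $A\subseteq B$ by (N2). The parent of
$A$ in the tree is therefore the second smallest member containing $v$. We find
it for all $v$ by listing the handles of $\cL\setminus\{V\}$ and making two
passes over $\cD$ in topological order.

First, mark the nodes of the members that miss $r$. Let every node keep the two
smallest distinct marked sets containing it, or all of them if there are fewer.
These are found in $O(1)$ time from its own mark and the lists of its parents.

Second, the members that contain $r$ form a chain
$A_1\subsetneq\dots\subsetneq A_k=V$, which we bucket sort by size. Let every
node $X$ keep the largest $j<k$ with $X\subseteq\overline{A_j}$, or $0$ if there
is none. Since $\overline{A_j}$ is a node of $\cD$, this value also propagates
from parents to children. If $\{v\}$ receives the value $j$, then the chain
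members containing $v$ are $A_{j+1},\dots,A_k$. The vertex $r$ lies in the whole
chain and in no marked set.

For each $v$, the two smallest members containing $v$ are now among at most four
known candidates, two from each pass. The total time is $O(n)$.
\end{proof}

\paragraph{Inserting an edge.}
As in~\cite{BKP26}, we use the criterion of Picard and Queyranne.

\begin{fact}[\cite{PQ80}]\label{fact:pq}
Inserting an edge $xy$ of positive weight increases $\lambda_{u,v}$ if and only
if one of $x,y$ lies in $\Near(u,v)$ and the other lies in $\Near(v,u)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:applications}(b)]
Let $xy$ be the new edge. Mark the nodes of $\cD$ that contain $x$ by searching
backwards from $\{x\}$; there are none if $x=r$. Do the same for $y$. After this
$O(n)$ time step, membership of $x$ or $y$ in a nearest mincut can be read from
its handle in $O(1)$ time. For a vertex $u$, list the handles of all cuts
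$\Near(u,v)$ and $\Near(v,u)$, and apply Fact~\ref{fact:pq}. This answers all
pairs containing $u$ in $O(n)$ time. Repeating it for every $u$ takes $O(n^2)$
time and $O(n)$ working space.
\end{proof}

\section{Conclusion and Future Work}

The linear space bound for all-pairs nearest mincuts follows from two facts.
There are at most $2(n-1)$ such cuts, and those containing one given vertex and
missing another include no three that are pairwise non-nested.

\medskip\noindent\textbf{Edge failures.}
The structure of~\cite{BPP26b} also finds a $(u,v)$-mincut separating any two
further given vertices, whenever one exists, and so handles edge failures. We do
not reprove that stronger theorem. It would be interesting to know whether it
too can be obtained without the carcass.

\medskip\noindent\textbf{Membership queries.}
Given a handle, testing whether a vertex lies in the cut is one reachability
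query in $\cD$. We leave open whether such queries can be answered in
polylogarithmic time with $O(n)$ space. A corresponding question for the farthest
mincut DAG is raised in~\cite{BPP26a}.

\subsection*{AI Disclosure}
This paper, including its proofs, was written by the AI model Claude.

{\small
\begin{thebibliography}{BPP26b}

\bibitem[BGK22]{BGK22}
S.~Baswana, S.~Gupta, and T.~Knollmann.
Mincut sensitivity data structures for the insertion of an edge.
\emph{Algorithmica}, 2022. Preliminary version in ESA 2020.

\bibitem[BKP26]{BKP26}
K.~Bhanja, Y.~Kenneth-Mordoch, and A.~Petruschka.
An optimal structure for all-pairs nearest mincuts and sensitivity oracles for
edge insertions. arXiv:2609.31290, 2026.

\bibitem[BPP26a]{BPP26a}
K.~Bhanja, M.~Parter, and A.~Petruschka.
Space-optimal sensitivity oracles for single-source mincuts.
arXiv:2607.00894, 2026.

\bibitem[BPP26b]{BPP26b}
K.~Bhanja, M.~Parter, and A.~Petruschka.
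Beyond Gomory-Hu: All-pairs $\times$ all-pairs mincuts in $O(n)$ space.
arXiv:2611.06478, 2026.

\bibitem[DV94]{DV94}
Y.~Dinitz and A.~Vainshtein.
The connectivity carcass of a vertex subset in a graph and its incremental
maintenance. In \emph{STOC}, 1994.

\bibitem[GH61]{GH61}
R.~E. Gomory and T.~C. Hu.
Multi-terminal network flows.
\emph{Journal of the Society for Industrial and Applied Mathematics},
9(4):551--570, 1961.

\bibitem[GN93]{GN93}
D.~Gusfield and D.~Naor.
Extracting maximal information about sets of minimum cuts.
\emph{Algorithmica}, 10, 1993.

\bibitem[HHW13]{HHW13}
M.~Hamann, T.~Hartmann, and D.~Wagner.
Hierarchies of predominantly connected communities.
arXiv:1305.0757, 2013.

\bibitem[Lov79]{Lov79}
L.~Lov\'asz.
\emph{Combinatorial Problems and Exercises}. North-Holland, 1979.

\bibitem[PQ80]{PQ80}
J.-C. Picard and M.~Queyranne.
On the structure of all minimum cuts in a network and applications.
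\emph{Mathematical Programming Study}, 13:8--16, 1980.

\end{thebibliography}
}
\end{document}
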